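# Rowmotion and edge toggles on framing lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write rowmotion on any framing lattice as a product of toggles, one for each inner edge of the underlying flow graph, followed by a rotation. This applies to the weak order on permutations and to many generalized Tamari lattices, and it gives homomesies for every framing lattice. We then determine which connected inner graphs force the orbit structure of rowmotion to be independent of the framing: they are exactly the trees with at most three leaves. The case of a path proves the conjecture of Adenbaum, Barnard, Ceballos, Chenevière, Defant, Hopkins, Müller, Rubey, and Striker on the invariance of rowmotion for cross-Tamari lattices.

## 1. Introduction

In [CF95], P. Cameron and D. Fon-der-Flaass factored the action on order ideals now called *rowmotion* into simple involutions. In [SW12], J. Striker and N. Williams reordered these *toggles* to identify rowmotion with a rotation on several families of posets. Then in [St18], Striker defined toggles on any family of sets and proposed using them to study actions beyond order ideals. She also showed that the direct extension of rowmotion to closure operators is bijective only in the distributive case. Bijective extensions were later given by E. Barnard [Ba19] for semidistributive lattices and by H. Thomas and N. Williams [TW19] for trim lattices.

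A large class of semidistributive lattices, not all of them trim, consists of the *framing lattices* of M. von Bell and C. Ceballos [BC24]; see also J. Berggren and K. Serhiyenko [BS24]. Such a lattice $L(G,F)$ is built from a directed graph $G$ and a *framing* $F$, which orders the edges at each vertex. Examples include the weak order on permutations and the type A Cambrian, Grassmann–Tamari, alt $\nu$-Tamari, and cross-Tamari lattices. J. Berggren and C. Chenevière [BCh26, Question 2] proposed the study of rowmotion on this class.

The closest earlier result is due to B. Adenbaum et al. [A+26]. They proved that all alt $\nu$-Tamari lattices with a given $\nu$ have the same rowmotion orbits and the same orbit sums of down-degrees. They conjectured that this invariance extends to cross-Tamari lattices. Related work includes [AST13] and [DL24] on Catalan and Fuss–Catalan lattices, and [ES26] on standard Young tableaux.

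We consider two questions, corresponding to the first two goals of [St18].

1. Can rowmotion on an arbitrary framing lattice be computed by toggles?
2. When do different framings give the same dynamics?

Our first main theorem answers Question (1). Below, the *inner graph* of $G$ is obtained by deleting its source and sink. The other terms are defined in Sections 2 and 3.

**Theorem 3.4.** *There is an explicit bijection from $L(G,F)$ to the set of states of $(G,F)$ which carries rowmotion to $\mathrm{rot}\circ t_{e_r}\circ\cdots\circ t_{e_1}$. Here $e_1,\dots,e_r$ are the inner edges, in any admissible order.*

Theorem 4.4 then gives a sufficient condition, valid for every graph, for two framings to have the same dynamics. Our second main theorem determines when the inner graph alone guarantees this.

**Theorem 4.6.** *Let $H$ be a connected acyclic directed multigraph. The orbit structure of rowmotion is independent of the framing, for every flow graph with inner graph $H$, if and only if $H$ is a tree with at most three leaves. In that case the orbit sums of down-degrees are also independent of the framing.*

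The conjecture of [A+26] follows by taking $H$ to be a directed path.

**Corollary 5.1.** *If two moon polyominoes differ by a permutation of rows and columns, then there is a bijection between their cross-Tamari lattices that commutes with rowmotion and preserves the sum of down-degrees on each orbit.*

Several of our ingredients come from earlier work.

- Labeling covers by *bricks* goes back to N. Reading's arc diagrams [Re15], and is developed for framing lattices in [BS24, BCh26]. We prove the facts about bricks that we use.
- Our word systems are a two-sided form of the correspondence between cliques and integer flows in [MMS19].
- The rule followed by one edge toggle is that of a discrete queue, or of the carrier in a box-ball system [TM97].
- The time shifts in Theorem 4.4 are the *retiming* of C. Leiserson and J. Saxe [LS91].

Section 2 encodes framing lattices by words. Section 3 proves the toggle formula and deduces homomesies. Section 4 compares framings, and Section 5 treats cross-Tamari lattices and other examples.

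## 2. Construction and structure of framing lattices

**Definition 2.1.** A *flow graph* $G$ is a finite acyclic directed multigraph with one source and one sink. Its other vertices are *inner*, and they induce the *inner graph* $H$, whose edges are the *inner edges*. Edges leaving the source are *source edges*, and edges entering the sink are *sink edges*. A *framing* $F$ orders, from left to right, the incoming edges and the outgoing edges at each inner vertex. A *route* is a directed path from the source to the sink.

A route $R$ through an inner vertex $v$ has a *past* $Rv$ and a *future* $vR$. To compare two pasts, follow them backward from $v$ until they use different edges, and compare those edges by $F$. Compare futures in the same way, going forward. Both comparisons are linear orders. Write $R\le_v Q$ if $Rv\le Qv$ and $vR\le vQ$.

**Definition 2.2.** A route $R$ *crosses* a route $Q$ at a common inner vertex $v$ if $Rv<Qv$ and $vR>vQ$. Two routes are *coherent* if neither crosses the other at any vertex. A *clique* is a set of pairwise coherent routes.

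Thus $R$ crosses $Q$ at $v$ exactly when it enters their maximal common subpath through $v$ to the left of $Q$ and leaves that subpath to the right of $Q$.

We use the following two known theorems.

**Theorem 2.3** ([DKK12]). *The maximal cliques are the facets of a triangulation of the polytope of unit flows on $G$. In particular, if $G$ has edge set $E$ and $n$ inner vertices, then each maximal clique has $|E|-n$ routes and uses every edge. A clique with $|E|-n-1$ routes lies in at most two maximal cliques.*

**Theorem 2.4** ([BC24]). *For maximal cliques $C$ and $D$, put $C\le D$ if no route of $D$ crosses a route of $C$. This defines a semidistributive lattice $L(G,F)$. Its covers $C\lessdot D$ are the exchanges $D=(C\setminus\{R\})\cup\{R'\}$ in which $R$ crosses $R'$.*

If an inner vertex has only one incoming edge or only one outgoing edge, contracting that edge changes neither the routes nor their crossings. We therefore assume throughout that each inner vertex $v$ has $p_v+1$ incoming and $q_v+1$ outgoing edges, with $p_v,q_v\ge1$.

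The $p_v$ gaps between adjacent incoming edges are the *merge corners* at $v$. The $q_v$ gaps between adjacent outgoing edges are the *split corners*. Put $N_v=p_v+q_v$.

**Definition 2.5** ([Ba19]). In a finite semidistributive lattice, label a cover $x\lessdot y$ by the least element $j$ with $x\vee j=y$. This $j$ covers a unique element $j_*$, and $j_*\le x$. The covers above an element have distinct labels, as do the covers below it. *Rowmotion* is the unique bijection $\mathrm{Row}$ such that the labels below $\mathrm{Row}(x)$ are the labels above $x$.

On a lattice of order ideals, this is the usual rowmotion. We now encode maximal cliques by words in two letters, $\mathsf m$ for merge and $\mathsf s$ for split.

**Definition 2.6.** A *word system* assigns a word $W_e$ to each edge $e$, with no $\mathsf m$ on a source edge and no $\mathsf s$ on a sink edge. At each inner vertex $v$, with incoming edges $a_0<\dots<a_p$ and outgoing edges $b_0<\dots<b_q$, we require
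$$W_{a_0}\,\mathsf m\,W_{a_1}\,\mathsf m\cdots\mathsf m\,W_{a_p}\;=\;W_{b_0}\,\mathsf s\,W_{b_1}\,\mathsf s\cdots\mathsf s\,W_{b_q}.\tag{2.1}$$
Call this common word $W_v$. We identify the displayed separators with the corners at $v$.

**Lemma 2.7.** *Let $R$ and $Q$ pass through $v$, and let $S$ be the route with past $Rv$ and future $vQ$. Suppose a route $T$ is coherent with $R$ and $Q$, and either avoids $v$ or is $\le_v$-comparable with $S$. Then $T$ is coherent with $S$.*

*Proof.* Consider a maximal common subpath of $T$ and $S$. If it contains $v$, there is no crossing on it by hypothesis. If it lies strictly before $v$ on $S$, a crossing on it would also be a crossing between $T$ and $R$. If it lies strictly after $v$, the same holds with $Q$. ∎

**Proposition 2.8.** *Maximal cliques are in bijection with word systems.*

*Proof.* Let $C$ be a maximal clique. Its routes through $v$ form a chain under $\le_v$. Consecutive members $R<_vQ$ have the same past or the same future. Otherwise the route $S$ of Lemma 2.7 would lie strictly between them and could be added to $C$.

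Write $\mathsf m$ between consecutive routes whose pasts differ, and $\mathsf s$ between those whose futures differ. This gives a word $W_v$. The routes using a given edge $e$ at $v$ form a nonempty interval of the chain. Let $W_e$ consist of the letters inside this interval; it is the same at both ends of an inner edge. An edge from the source to the sink gets the empty word. These words form a word system.

Conversely, take a word system. Give each edge $e$ one *lane* for each of the $|W_e|+1$ gaps of its word, including the two ends. By (2.1), both the incoming and the outgoing lanes at $v$ are the gaps of $W_v$, so the lanes join up into routes. These routes keep their left-to-right order while they run together, so they are pairwise coherent.

Letters can be followed from edge to edge in the same way. An $\mathsf m$ is never a separator on the right side of (2.1), so it continues to the sink between the same two routes. Followed backward, it cannot reach a source edge, so it begins at a merge corner. Hence the two routes beside it have different pasts and the same future. Dually, each $\mathsf s$ runs between the same two routes from the source to a split corner. It follows that the routes are distinct and give back the original words.

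Finally, the sink edges carry $\sum_v p_v$ letters in all. The number of routes is this sum plus the number of sink edges, which is $|E|-n$. So the clique is maximal. ∎

**Definition 2.9.** A route $R\in C$ is an *ascent* of $C$ if its lane lies in the middle of a factor $\mathsf{sm}$ of some $W_v$. It is a *descent* if its lane lies in the middle of a factor $\mathsf{ms}$. In either case, its *brick* consists of the merge corner where this $\mathsf m$ begins, the split corner where this $\mathsf s$ ends, and the subpath of $R$ between them.

Once an $\mathsf m$ is beside $R$, it stays there until the sink. So at most one $\mathsf m$ ever lies beside $R$ on a given side, and the same holds for $\mathsf s$. The brick of an ascent or descent is therefore well defined. The corresponding factor occurs at exactly the vertices and edges of the brick.

**Lemma 2.10.** *The covers above $C$ correspond bijectively to the ascents of $C$, by taking the route that is exchanged. In the same way, the covers below $C$ correspond to its descents.*

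*Proof.* Suppose $C\lessdot D$ exchanges $R$ for $R'$, and $R$ crosses $R'$ at $v$. Writing routes as pairs (past, future), put
$$R^-=(Rv,\,vR'),\qquad R^+=(R'v,\,vR).$$
A route $T\in C\cap D$ through $v$ is comparable with both $R$ and $R'$, so $T\le_vR^-$ or $T\ge_vR^+$. By Lemma 2.7, each of $R^-$ and $R^+$ is coherent with all of $C\cap D$. The only maximal cliques containing $C\cap D$ are $C$ and $D$, so $R^\pm\in C\cap D$.

Thus $R^-,R,R^+$ are consecutive in $C$, and $R$ is an ascent. Likewise $R^-,R',R^+$ are consecutive in $D$, and $R'$ is a descent.

Conversely, let $R$ be an ascent at $v$, with neighbors $R^-<_vR<_vR^+$. Then $R$ crosses $R'=(R^+v,\,vR^-)$, and $R'$ is coherent with $C\setminus\{R\}$ by Lemma 2.7. This gives a cover removing $R$, which is unique by Theorem 2.3. The argument for descents is symmetric. ∎

**Proposition 2.11.** *The bricks of the descents of $\mathrm{Row}(C)$ are the bricks of the ascents of $C$.*

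*Proof.* Suppose a cover $A\lessdot B$ adds the route $Q$, a cover $C\lessdot D$ removes the route $R$, and
$$A\le C,\qquad B\le D,\qquad B\not\le C.$$
We claim that the descent $Q$ of $B$ and the ascent $R$ of $C$ have the same brick.

By Theorem 2.4, some route of $C$ crosses some route of $B$. The first route is not in $D$, and the second is not in $A$. So $(R,Q)$ is the only such pair. Let the crossing occur on a maximal common subpath from $a$ to $b$.

Let $Y$ be the last route in the chain of $C$ at $a$ that enters $a$ by an edge to the left of that of $Q$. Then $Ya<Qa$ and $aY\ge aR>aQ$. So $Y$ crosses $Q$, and $Y=R$. Since $C$ uses every edge, $R$ and $Q$ enter $a$ by adjacent edges. The $\mathsf m$ of the corner $\mu$ between these edges lies immediately to the right of $R$.

Similarly, the first route of $C$ leaving $b$ by an edge to the right of that of $Q$ crosses $Q$, so it is $R$. Hence $R$ and $Q$ leave $b$ by adjacent edges. The $\mathsf s$ of the corner $\sigma$ between these edges lies immediately to the left of $R$. The brick of $R$ therefore runs from $\mu$ to $\sigma$ along the common subpath.

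Since $Q$ is the only route of $B$ crossed by $R$, the same argument with left and right exchanged gives the same brick for $Q$. This proves the claim.

Taking $(A,B)=(C,D)$ shows that a cover has the same brick at its two ends. Taking $(A,B)=(j_*,j)$, where $j$ labels $C\lessdot D$, shows that this brick depends only on the label. The result now follows from Definition 2.5 and Lemma 2.10. ∎

## 3. Edge toggles and rowmotion

We write $[\mathcal P]$ for $1$ if the statement $\mathcal P$ holds and $0$ otherwise.

**Definition 3.1.** In the notation of (2.1), the *track* of $v$ is the cyclic sequence
$$a_0\bullet a_1\bullet\cdots\bullet a_p\;\;b_q\bullet\cdots\bullet b_1\bullet b_0,$$
where the bullets are the $N_v$ corners at $v$. A *state* is a pair $(X,f)$, where $X$ is a set of corners and $f$ assigns an integer $f_e\ge0$ to each inner edge. At every inner vertex we require
$$|X_v|+\sum_{e\text{ out of }v}f_e-\sum_{e\text{ into }v}f_e=p_v.\tag{3.1}$$
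Here $X_v$ is the set of corners of $X$ at $v$, and the sums run over inner edges.

**Definition 3.2.** Let $e$ be an inner edge from $v$ to $w$. Let $c$ and $c'$ be the last corners before $e$ on the tracks of $v$ and $w$, and put $x=[c\in X]$ and $z=[c'\in X]$. The *edge toggle* $t_e$ acts on states as follows.

- If $f_e+x-z\ge0$, it exchanges the memberships of $c$ and $c'$ in $X$ and replaces $f_e$ by $f_e+x-z$.
- Otherwise it does nothing, and we say it is *blocked*.

The *rotation* $\mathrm{rot}$ moves each element of $X$ to the next corner on its track.

Each $t_e$ is an involution. Like the toggles of [St18], it makes a local change exactly when the result remains in the family.

Call an ordering of the inner edges *admissible* if $e$ comes before $e'$ whenever $e'$ directly follows $e$ on a track, with no corner between them.

**Lemma 3.3.** *An admissible ordering exists.*

*Proof.* There are two kinds of constraint. One leads from the rightmost incoming edge of a vertex to its rightmost outgoing edge. The other leads from the leftmost outgoing edge of a vertex to its leftmost incoming edge. Since $p_v,q_v\ge1$, a constraint of one kind cannot be followed by one of the other kind. A cycle of constraints would thus give a directed cycle in $G$. ∎

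For $C\in L(G,F)$, define $\mathrm{st}(C)=(X,f)$ from the bricks of the descents of $C$. Let $f_e$ count the bricks containing $e$. Let $X$ consist of the split corners where a brick ends and the merge corners where no brick begins.

**Theorem 3.4.** *The map $\mathrm{st}$ is a bijection from $L(G,F)$ to the set of states. For every admissible ordering $e_1,\dots,e_r$,*
$$\mathrm{st}\circ\mathrm{Row}=\mathrm{rot}\circ t_{e_r}\circ\cdots\circ t_{e_1}\circ\mathrm{st}.$$

*Proof.* Counting the factors $\mathsf{ms}$ on the two sides of (2.1) gives (3.1), so $\mathrm{st}(C)$ is a state.

*Step 1: signals.* A *half-edge* is an occurrence of an edge on a track. Given a state $(X,f)$, define *signals* $\mathrm{in}_h,\mathrm{out}_h\in\{0,1\}$ at each half-edge $h$, and integers $f'_e$, by these rules.

- **(a)** If $h$ directly follows a corner $c$, then $\mathrm{in}_h=[c\in X]$. If it directly follows a half-edge $g$, then $\mathrm{in}_h=\mathrm{out}_g$.
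- **(b)** On a source or sink edge, $\mathrm{out}_h=\mathrm{in}_h$.
- **(c)** Suppose an inner edge $e$ has inputs $x,z$ and outputs $x',z'$ at its tail and head. Then $(x',z',f'_e)=(z,x,f_e+x-z)$, unless $(x,z,f_e)=(0,1,0)$, in which case $(x',z',f'_e)=(0,1,0)$.

By Lemma 3.3, the rules have a unique solution. Solving them in an admissible order is the same as applying the toggles. So the image of $(X,f)$ under $\mathrm{rot}\circ t_{e_r}\cdots t_{e_1}$ is $(X',f')$, where the corner directly after $h$ lies in $X'$ exactly when $\mathrm{out}_h=1$.

*Step 2: the signals of a clique.* Let $C$ have word system $(W_e)$. We claim that the signals of $\mathrm{st}(C)$ are
$$\begin{array}{lll}\text{at the tail of }e:&\mathrm{in}=[W_e\text{ ends in }\mathsf m],&\mathrm{out}=[W_e\text{ begins with }\mathsf m],\\[2pt] \text{at the head of }e:&\mathrm{in}=1-[W_e\text{ begins with }\mathsf s],\quad&\mathrm{out}=1-[W_e\text{ ends in }\mathsf s].\end{array}\tag{3.2}$$

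The brick of a descent begins at the corner to the left of $a_i$ exactly when $W_{a_i}$ begins with $\mathsf s$. One ends at the corner to the right of $b_j$ exactly when $W_{b_j}$ ends in $\mathsf m$. Moreover, the output of $a_p$ and the input of $b_q$ both equal $[W_v\text{ ends in }\mathsf m]$. The output of $b_0$ and the input of $a_0$ both equal $[W_v\text{ begins with }\mathsf m]$. This verifies (a).

Rule (b) holds because a source edge carries only the letter $\mathsf s$, and a sink edge only the letter $\mathsf m$.

For (c), note that $f_e$ counts the factors $\mathsf{ms}$ in $W_e$. If $W_e$ is empty, then (3.2) is the blocked case. Otherwise (3.2) gives $x'=z$ and $z'=x$. The factors $\mathsf{ms}$ and $\mathsf{sm}$ alternate, so $f_e+x-z$ is the number of factors $\mathsf{sm}$ in $W_e$. In particular it is nonnegative. This proves the claim.

We have just seen that $f'_e$ counts the ascents whose bricks contain $e$. The outputs in (3.2) show that $X'$ consists of the split corners where the brick of an ascent ends and the merge corners where none begins. By Proposition 2.11, $(X',f')=\mathrm{st}(\mathrm{Row}(C))$.

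*Step 3: bijectivity.* The *reduction* of a word replaces each maximal run of equal letters by a single letter. Fix a state $(X,f)$ and its signals. For each edge $e$ there is exactly one permitted reduced word $w_e$ that satisfies (3.2) and, if $e$ is inner, has $f_e$ factors $\mathsf{ms}$. For an inner edge it is empty in the blocked case. Otherwise it is the alternating word with the prescribed first letter, last letter, and number of factors $\mathsf{ms}$.

By Step 2 and the uniqueness of the signals, a word system has state $(X,f)$ exactly when its reductions are the $w_e$. We must show that there is exactly one such system.

Substitute the $w_e$ into the two sides of (2.1). By (a), the two sides have the same first letter and the same last letter. By (3.1), they have equally many factors $\mathsf{ms}$. Hence they have the same reduction. It remains to give each letter of each $w_e$ a positive multiplicity so that corresponding runs have equal lengths.

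A run of $\mathsf m$'s on the right side consists of one letter of one $w_{b_j}$. Its equation prescribes a positive multiplicity for that letter in terms of the $\mathsf m$'s on the incoming edges. Source edges carry no $\mathsf m$, so every $\mathsf m$ is prescribed exactly once. Working forward through $G$ therefore determines all their multiplicities. Working backward determines the multiplicities of the $\mathsf s$'s in the same way. ∎

**Example 3.5.** Let $H$ be a single edge $e$ from $v$ to $w$, leftmost at both ends, with $p_v=q_v=p_w=q_w=1$. Then $L(G,F)$ is the pentagon. Record $X$ by its indicators at the merge and split corners of $v$, followed by those of $w$, and then record $f_e$. Rowmotion has the two cycles
$$(10,10;0)\mapsto(01,01;0),\qquad\quad(01,10;0)\mapsto(00,11;1)\mapsto(10,01;0).$$
The toggle is blocked only at $(10,01;0)$.

A statistic is *homomesic* [PR15] if it has the same average on every orbit. The *down-degree* of an element is the number of elements it covers. Put $P=\sum_vp_v$ and $Q=\sum_vq_v$.

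**Corollary 3.6.** *On each rowmotion orbit, all corners at a given vertex $v$ belong to $X$ with the same frequency $\rho_v$. Consequently:*

1. *For any merge corner $\mu$ and split corner $\sigma$ at the same vertex, the number of descent bricks beginning at $\mu$ plus the number ending at $\sigma$ is homomesic with average $1$.*
2. *If $p_v/q_v$ is the same at all inner vertices, then the down-degree is homomesic with average $PQ/(P+Q)$.*

*Proof.* At each half-edge, $\mathrm{out}_h-\mathrm{in}_h$ is $0$ or $\pm(f'_e-f_e)$, which sums to zero over an orbit. Hence consecutive corners have the same frequency. The average in (1) is then $(1-\rho_v)+\rho_v=1$.

Counting bricks by their beginnings and by their ends shows that the average down-degree is
$$\delta=\sum_vp_v(1-\rho_v)=\sum_vq_v\rho_v.$$
Under the hypothesis of (2), this gives $\delta=P-(P/Q)\delta$. ∎

## 4. Dependence on the framing

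**Definition 4.1.** Two framings $F$ and $\widetilde F$ of $G$ are *equivalent* if some bijection $L(G,F)\to L(G,\widetilde F)$ commutes with rowmotion and preserves the following two kinds of sums over each orbit:

- the sum of $f_e$, for each inner edge $e$;
- the number of descent bricks beginning at $v$, for each inner vertex $v$.

In particular, such a bijection preserves the sum of down-degrees on each orbit.

The toggle formula treats the components of $H$ independently, and all framings of an isolated inner vertex give isomorphic lattices. So in this section we let $H$ be connected with at least one edge.

For a half-edge $h$ of $H$, let $e(h)$ be its edge. Let $h^+$ be the next half-edge of $H$ on the same track, so that $h^+=h$ at a leaf. The *delay* $d(h)$ is the number of corners on the arc of the track from $h$ to $h^+$.

**Definition 4.2.** A *history* consists of periodic sequences $\mathrm{in}_h(k),\mathrm{out}_h(k)\in\{0,1\}$ and $f_e(k)\in\mathbb Z_{\ge0}$, indexed by times $k\in\mathbb Z$, for the half-edges and edges of $H$. They must satisfy rule (c) at each time $k$, with $f'_e=f_e(k+1)$, and also
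$$\mathrm{in}_{h^+}(k)=\mathrm{out}_h(k-d(h)).\tag{4.1}$$

Given a history, put the $i$th corner after $h$ in $X(k)$ when $\mathrm{out}_h(k-i)=1$, for $1\le i\le d(h)$. By (4.1),
$$|X(k+1)_v|-|X(k)_v|=\sum_{h\text{ at }v}\bigl(\mathrm{out}_h(k)-\mathrm{in}_h(k)\bigr).$$
Together with (c), this shows that the left side of (3.1) is independent of $k$. Call it the *charge* at $v$.

As in Corollary 3.6, all signals at $v$ have the same mean $\rho_v$, which we call the *density* at $v$. Writing $\bar f_e$ for the mean of $f_e$, the charge at $v$ equals
$$N_v\rho_v+\sum_{e\text{ out of }v}\bar f_e-\sum_{e\text{ into }v}\bar f_e.\tag{4.2}$$

**Lemma 4.3.** *The elements of $L(G,F)$ are in bijection with the histories having charge $p_v$ at every $v$, and rowmotion corresponds to advancing time by one. In any history, an edge from $v$ to $w$ is blocked with frequency $\rho_w-\rho_v$.*

*Proof.* Given $C$, take the signals of $\mathrm{st}(\mathrm{Row}^k(C))$. An output of $h$ at time $k$ occupies the $i$th corner after $h$ at time $k+i$, which gives (4.1).

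Conversely, a history with the stated charges gives states $(X(k),f(k))$. Its values at time $k$ extend to a solution of (a)–(c) for that state. By Theorem 3.4, successive states are related by rowmotion.

For the last assertion, average the identity $f_e(k+1)-f_e(k)=x-z+[e\text{ is blocked}]$ over a period. ∎

**Theorem 4.4.** *Let $F$ and $\widetilde F$ be framings of $G$ with the same map $h\mapsto h^+$, and with delays $d$ and $\tilde d$. Suppose there is an integer function $\tau$ on the inner edges such that*
$$\tilde d(h)-d(h)=\tau(e(h^+))-\tau(e(h))\qquad\text{for all }h.\tag{4.3}$$
*Then $F$ and $\widetilde F$ are equivalent.*

*Proof.* In a history for $F$, replace each sequence $g(k)$ attached to an edge $e$, or to one of its ends, by $g(k-\tau(e))$. Rule (c) involves only one edge, so it still holds. By (4.3), equation (4.1) now holds with $\tilde d$ in place of $d$.

This operation is invertible and commutes with advancing time. It preserves every $\rho_v$ and $\bar f_e$, so it preserves the charges by (4.2). It also preserves $p_v(1-\rho_v)$, the mean number of descent bricks beginning at $v$. Now apply Lemma 4.3. ∎

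To distinguish framings, we will realize prescribed histories in suitable flow graphs.

**Lemma 4.5.** *Fix orders on the incoming and outgoing edges of $H$ at each vertex, an integer $T\ge2$, and a residue modulo $T$ for each delay. Suppose these data admit a history of period $T$ whose densities satisfy $0<\rho_v<1$. Then there is a flow graph $G$ with inner graph $H$, having a sink edge at every inner vertex, such that:*

1. *some framing with the given orders and residues has an element fixed by $\mathrm{Row}^T$;*
2. *for every framing of $G$, every element fixed by $\mathrm{Row}^T$ has densities $\rho_v$.*

*Proof.* Give each vertex two source edges and two sink edges. Inserting a further source or sink edge directly after $h$ raises $d(h)$ by one and changes no other delay. In this way we can obtain the required residues. The given history then has some integer charge $c_v$ at each $v$.

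Next insert $k_vT$ more source and sink edges at the right ends of the two orders at $v$. All the new corners lie on one arc, so the residues are unchanged. By (4.2), the charge becomes $c_v+k_vT\rho_v$. By choosing how many of the new edges are source edges, we can raise $p_v$ by any integer from $0$ to $k_vT$. Since $0<\rho_v<1$, we can make $p_v$ equal the charge whenever $k_v$ is large. Lemma 4.3 then gives (1).

Choose the $k_v$ one at a time, so that each $N_v$ exceeds $T$ times the sum of the earlier ones. For any framing, let an element fixed by $\mathrm{Row}^T$ have densities $\rho'_v$. These lie in $\frac1T\mathbb Z\cap[0,1]$. Summing (4.2) over the vertices gives
$$\sum_vN_v\rho'_v=P=\sum_vN_v\rho_v.$$
If $\rho'\ne\rho$, the last vertex where they differ contributes more to the difference than all earlier vertices together. This is impossible, which proves (2). ∎

**Theorem 4.6.** *For a connected acyclic directed multigraph $H$, the following are equivalent.*

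1. *The underlying undirected graph of $H$ is a tree with at most three leaves.*
2. *For every flow graph with inner graph $H$, all framings are equivalent.*
3. *For every flow graph with inner graph $H$, all framings give the same rowmotion orbit structure.*

*Proof.* Clearly (2) implies (3).

Assume (1), and let $F$ and $\widetilde F$ be framings. Reversing every order in a framing replaces the lattice by its dual, exchanges ascents with descents, and inverts rowmotion. By Proposition 2.11, it therefore gives an equivalent framing.

A vertex of degree at most two in $H$ has only one cyclic order. There is at most one other vertex, and it has degree three. So, after reversing $\widetilde F$ if necessary, the maps $h\mapsto h^+$ agree.

The differences $\tilde d-d$ sum to zero around each track. Hence the equations (4.3) at one vertex have an integer solution, unique up to an additive constant. Since $H$ is a tree, we can match these constants by working outward from a root. Theorem 4.4 gives (2).

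Now suppose (1) fails. We will find a flow graph with two framings, only one of which has an element fixed by $\mathrm{Row}^T$, where $T$ is $2$ or $4$.

*Case 1: $H$ contains an undirected cycle $Z$.* Take $T=2$, any orders, and all delays even. There is a history in which every signal is $k\bmod 2$ and every $f_e$ is zero. Let $G$ be the graph given by Lemma 4.5.

Choose a direction around $Z$. Frame $G$ so that, at each vertex of $Z$, the half-edge by which we depart directly follows the one by which we arrive. The delay between them is $1$ if they are both incoming or both outgoing, and $0$ otherwise. The first situation occurs an even number of times. Since $H$ is acyclic, both half-edges are outgoing at some vertex of $Z$. Move one sink edge between them there. The total delay $\ell$ around $Z$ is now odd.

An element fixed by $\mathrm{Row}^2$ in this framing would have all densities $\frac12$. By Lemma 4.3, no edge would ever be blocked. The output at either end of an edge would then equal the input at its other end. Following a signal around $Z$ gives $\mathrm{out}_h(k)=\mathrm{out}_h(k-\ell)$. A sequence with periods $2$ and $\ell$ is constant, which contradicts density $\frac12$.

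*Case 2: $H$ is a tree with at least four leaves.* The tracks embed $H$ in the plane and so order its leaves cyclically. We first find four leaves and a change of framing that transposes two neighbors in their cyclic order.

Suppose some vertex has degree at least four. Choose four of its edges and a leaf beyond each. Two cyclically adjacent edges among the four are both incoming or both outgoing, and we exchange them.

Otherwise $H$ has two vertices of degree three. Choose a leaf beyond each of their four edges that lie off the path joining them. At one of the two vertices, exchange two edges that are both incoming or both outgoing. This reverses the cyclic order at that vertex and transposes its two chosen leaves.

In either situation, we can call two of the four leaves *switches* and the other two *filters*, so that the switches are adjacent in the original order and alternate with the filters in the new order.

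Let $K$ be the tree obtained by deleting the four leaves. Take $T=4$, and require $N_u\equiv3\pmod4$ at each switch $u$ and $N_u\equiv2\pmod4$ at each filter $u$. We consider histories of period $4$ with these densities:

- $\frac12$ at every vertex of $K$;
- $\frac14$ at a chosen leaf that is the tail of its edge;
- $\frac34$ at a chosen leaf that is the head of its edge.

Each signal on $K$ is a shift of $1100$, which we call *paired*, or a shift of $1010$, which we call *alternating*.

Suppose a chosen leaf $u$ is the tail of its edge $e$. Its input $x$ has a single $1$ in each period, say at time $i$. The edge is blocked once per period, so $f_e$ takes the value $0$. Since $f_e$ can increase only at time $i$, we have $f_e(i)=0$.

Let $z$ be the input from $K$, and let $j\ge i$ be the first time with $z(j)=1$. By (c), the output at $u$ has its single $1$ at time $j$. The output into $K$ is $z$ with the $1$ at time $j$ moved to time $i$. Equation (4.1) at $u$ says exactly that
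$$j-i\equiv-N_u\pmod4.$$
Conversely, any such $i$ and $j$ give a solution at this leaf. We conclude:

- At a switch, $j-i=1$. Every input from $K$ is possible, and the output has the other type.
- At a filter, $j-i=2$. Exactly the paired inputs are possible, and the output is paired.

Rule (c) is unchanged if we exchange head and tail and complement all signals. Complementing preserves both types, so the same conclusions hold when $u$ is the head of its edge.

By Lemma 4.3, no edge of $K$ is ever blocked. A signal therefore travels around the boundary of the plane tree $K$ and meets the four chosen leaves in their cyclic order. Between these leaves it is only shifted in time.

In the original order, such a history exists for suitable delays. Send a paired signal through the two switches and then through the two filters. It comes back paired, hence as a shift of itself. Choose the residue of the last delay to undo this shift, and let all other delays on $K$ be zero modulo $4$. On each edge of $K$, the two inputs have equal means, so any sufficiently large initial value of $f_e$ gives a periodic solution of (c). Let $G$ be the graph that Lemma 4.5 produces from this history.

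In the new order, an element of the framing lattice of $G$ fixed by $\mathrm{Row}^4$ would have the same densities. But the signal leaving one filter is paired, and the next switch makes it alternating. It then cannot pass the other filter. So there is no such element. ∎

## 5. Examples

### 5.1. Cross-Tamari lattices

A *moon polyomino* $M$ is a finite set of cells whose rows and columns are intervals, and in which any two columns are comparable under inclusion as sets of rows. Two cells are *incompatible* if one lies strictly northeast of the other and the rectangle they span is contained in $M$.

The *cross-Tamari lattice* of $M$ consists of the maximal sets of pairwise compatible cells. A cover replaces one cell by a cell to its northeast. These lattices were introduced in [BC24], and they include the alt $\nu$-Tamari lattices.

**Corollary 5.1.** *If two moon polyominoes differ by a permutation of rows and columns, then there is a bijection between their cross-Tamari lattices that commutes with rowmotion and preserves the sum of down-degrees on each orbit.*

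*Proof.* We realize the lattice of $M$ as a framing lattice, following [BC24]. Let $I_1\subsetneq\dots\subsetneq I_n$ be the distinct sets of rows that occur as columns. Let $J_i$ be the set of columns containing $I_i$. Each $J_i$ is the set of columns of a row, so it is an interval.

Take a directed path $v_1\to\dots\to v_n$. For each row, add a source edge into $v_i$, where $I_i$ is the first set containing that row. For each column with row set $I_i$, add a sink edge out of $v_i$. Routes then correspond to cells of $M$. The pasts at $v_i$ correspond to $I_i$, and the futures correspond to $J_i$.

Since these sets are nested intervals, there is a framing that orders pasts from bottom to top and futures from right to left. Two routes share $v_i$ exactly when both cells lie in $I_i\times J_i$. Such an $i$ exists exactly when the rectangle spanned by the cells lies in $M$. So $R$ crosses $R'$ exactly when their cells are incompatible, with that of $R'$ to the northeast. The framing lattice is therefore the cross-Tamari lattice.

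Permuting rows and columns leaves this graph unchanged and alters only its framing. Only $v_1$ and $v_n$ can fail our degree assumption, and after contraction the inner graph is still a path or is empty. If it is empty, the lattice has one element. Otherwise Theorem 4.6 applies. ∎

In particular, the cyclic sieving and down-degree homomesy results of [A+26] for rational Tamari lattices hold for every moon polyomino obtained by rearranging the corresponding shape.

### 5.2. Products of two chains and the weak order

If $H$ is a single vertex, then $L(G,F)$ is the lattice of order ideals of $[p]\times[q]$. There are no toggles, and Theorem 3.4 says that rowmotion rotates a binary word. This recovers the Stanley–Thomas word described in [PR15].

If $G$ is a path of $n$ double edges with its planar framing, then $L(G,F)$ is the weak order on $\mathfrak S_n$ [BC24]. Theorem 3.4 computes rowmotion there with $2(n-2)$ toggles and one rotation. Corollary 3.6(1) refines the known homomesy of the number of descents, whose average is $(n-1)/2$; see [Ho19].

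### 5.3. A graph whose framings differ

Let $G$ have three source edges into $v$, two parallel edges from $v$ to $w$, and three sink edges out of $w$. Its framing lattices have $30$ elements. If the parallel edges have the same order at both ends, direct computation gives rowmotion orbits of sizes $2,2,4,6,8,8$. If they have opposite orders, the sizes are $5,7,9,9$. This is a small instance of the parity obstruction in Case 1 of Theorem 4.6.

## References

[A+26] B. Adenbaum, E. Barnard, C. Ceballos, C. Chenevière, C. Defant, S. Hopkins, M. Müller, M. Rubey, and J. Striker. Invariance of rowmotion for variants of the Tamari lattice, arXiv:2609.12983.

[AST13] D. Armstrong, C. Stump, and H. Thomas. A uniform bijection between nonnesting and noncrossing partitions, *Trans. Amer. Math. Soc.* **365** (2013), 4121–4151.

[Ba19] E. Barnard. The canonical join complex, *Electron. J. Combin.* **26** (2019), Paper 1.24.

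[BC24] M. von Bell and C. Ceballos. Framing lattices and flow polytopes, *Sém. Lothar. Combin.* **91B** (2024), and the full-length preprint of the same title.

[BCh26] J. Berggren and C. Chenevière. Extended abstract: Canonical join complex and cubical coordinates for all framing lattices, arXiv:2605.15319.

[BS24] J. Berggren and K. Serhiyenko. Wilting theory of flow polytopes, preprint (2024).

[CF95] P. Cameron and D. Fon-der-Flaass. Orbits of antichains revisited, *European J. Combin.* **16** (1995), 545–554.

[DKK12] V. Danilov, A. Karzanov, and G. Koshevoy. Coherent fans in the space of flows in framed graphs, *Discrete Math. Theor. Comput. Sci. Proc.* **AR** (2012), 481–490.

[DL24] C. Defant and J. Lin. Rowmotion on $m$-Tamari and biCambrian lattices, *Comb. Theory* **4** (2024).

[ES26] S. Elizalde and J. Striker. Rowmotion on standard Young tableaux via chutes and ladders, arXiv:2611.41758.

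[Ho19] S. Hopkins. The CDE property for skew vexillary permutations, *J. Combin. Theory Ser. A* **168** (2019), 164–218.

[LS91] C. Leiserson and J. Saxe. Retiming synchronous circuitry, *Algorithmica* **6** (1991), 5–35.

[MMS19] K. Mészáros, A. Morales, and J. Striker. On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope, *Discrete Comput. Geom.* **62** (2019), 128–163.

[PR15] J. Propp and T. Roby. Homomesy in products of two chains, *Electron. J. Combin.* **22** (2015), no. 3.

[Re15] N. Reading. Noncrossing arc diagrams and canonical join representations, *SIAM J. Discrete Math.* **29** (2015), 736–750.

[St18] J. Striker. Rowmotion and generalized toggle groups, *Discrete Math. Theor. Comput. Sci.* **20** (2018), no. 1, Paper 17.

[SW12] J. Striker and N. Williams. Promotion and rowmotion, *European J. Combin.* **33** (2012), 1919–1942.

[TM97] D. Takahashi and J. Matsukidaira. Box and ball system with a carrier and ultradiscrete modified KdV equation, *J. Phys. A* **30** (1997), L733–L739.

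[TW19] H. Thomas and N. Williams. Rowmotion in slow motion, *Proc. Lond. Math. Soc.* **119** (2019), 1149–1178.
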